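\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Moment measures on the Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma$ be the standard Gaussian product measure on $\R^\infty$. The moment measure of a log-concave probability measure $e^{-\varphi}\cdot\gamma$ is its image under $x\mapsto x+\nabla\varphi(x)$. We prove that this correspondence is a homeomorphism between the centered log-concave measures with densities in $W^{1,1}(\gamma)$ and the centered non-degenerate measures $\nu$ with $W_1(\nu,\gamma)<\infty$, where $W_1$ is the Kantorovich distance for the Cameron--Martin norm. This solves the infinite-dimensional moment measure problem of Kolesnikov and Kosov and extends the theorem of Cordero-Erausquin and Klartag to the Wiener space. The main step is a dimension-free a priori estimate for the Gaussian K\"ahler--Einstein equation which requires no regularity of $\nu$.
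\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a convex function on $\R^n$ such that $\mu=e^{-\Phi}dx$ is a probability measure. The image $\nu$ of $\mu$ under $\nabla\Phi$ is called the moment measure of $\Phi$. If $\nu=\varrho\,dx$, then recovering $\Phi$ from $\nu$ means solving
$$
\varrho(\nabla\Phi)\det D^2\Phi=e^{-\Phi},
$$
the real form of the K\"ahler--Einstein equation on toric varieties (see \cite{WZ}, \cite{BB}). In finite dimensions the problem was settled by Cordero-Erausquin and Klartag \cite{CK}: the moment measures of log-concave densities $e^{-\Phi}\in W^{1,1}(\R^n)$ are exactly the probability measures that have a finite first moment and zero mean and are not supported by a hyperplane, and $\nu$ determines such a density up to a translation. (In \cite{CK} the Sobolev condition appears as essential continuity of $\Phi$.) Santambrogio \cite{S} gave a proof based on optimal transportation.

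Kolesnikov and Kosov \cite{KK} posed the same problem in infinite dimensions. Let $\gamma$ be the standard Gaussian product measure on $\R^\infty$ and let $\nu=g\cdot\gamma$ be a probability measure whose coordinates have zero mean. Is there a log-concave measure $\mu=e^{-\varphi}\cdot\gamma$ which is taken to $\nu$ by
$$
T(x)=x+\nabla\varphi(x),
$$
where $\nabla$ is the gradient along the Cameron--Martin space $H=\ell^2$? As a first step they studied the functional
$$
\mathcal F_\gamma(\rho)=\Ent\rho-\tfrac12W_2^2(\rho\cdot\gamma,\nu),\qquad \Ent\rho=\int\rho\log\rho\,d\gamma,
$$
which in $\R^n$ is minimized by $\rho=e^{-\varphi}$. They obtained dimension-free bounds in terms of the Fisher information $I(g)=\int|\nabla g|^2g^{-1}d\gamma$. Fathi \cite{F} then proved the sharp inequality $\mathcal F_\gamma\ge-\Ent g$. Quantitative dependence of $\mu$ on $\nu$ in $\R^n$ has recently been obtained in \cite{MR} and \cite{BR}, with constants depending on $n$; see also \cite{HZ}. Optimal transportation between two given measures on the Wiener space is well developed (see \cite{FU}), but we have not found a solution of the moment measure problem there in the literature, even for $I(g)<\infty$.

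We solve the problem under a necessary and sufficient condition. Let $|x|\in[0,\infty]$ be the $\ell^2$-norm of $x\in\R^\infty$, and let $W_p$ be the Kantorovich distance of order $p$ for this norm. If $W_1(\nu,\gamma)<\infty$, then for each $h\in H$ the series $\hat h(y)=\sum h_iy_i$ converges $\nu$-a.e. and in $L^1(\nu)$. We call $\nu$ \emph{non-degenerate} if $\hat h$ is not $\nu$-a.e. constant for any $h\ne0$. This turns out to be equivalent to the positivity of
$$
\kappa(\nu)=\inf\Bigl\{\int\min(1,|\hat h-t|)\,d\nu:\ |h|=1,\ t\in\R\Bigr\}.
$$
Our main result is as follows (see Theorems \ref{main} and \ref{estimates}).

\begin{theorem}\label{intro}
A Borel probability measure $\nu$ on $\R^\infty$ is the image under $x+\nabla\varphi$ of a centered log-concave probability measure $\mu=e^{-\varphi}\cdot\gamma$ with $e^{-\varphi}\in W^{1,1}(\gamma)$ if and only if $W_1(\nu,\gamma)<\infty$ and $\nu$ is centered and non-degenerate. The measure $\mu$ is unique, and $e^{-\varphi}\mapsto\nu$ is a homeomorphism with respect to the norm of $W^{1,1}(\gamma)$ and the metric $W_1$. Moreover, for $1\le p<\infty$,
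$$
\tfrac12W_p(\nu,\gamma)\le\|\nabla\varphi\|_{L^p(\mu)}\le W_p(\nu,\gamma)+Cp\Bigl(\frac{1+W_1(\nu,\gamma)}{\kappa(\nu)}\Bigr)^{10},
$$
where $C$ is a universal constant.
\end{theorem}

In $\R^n$ the condition $W_1(\nu,\gamma)<\infty$ says that $\nu$ has a first moment, so the conditions of the theorem become those of \cite{CK}. In $\R^\infty$ the theorem applies to every centered density $g$ in the class $L\sqrt{\log L}$. The exponent $\frac12$ of the logarithm cannot be lowered: for general densities the question of \cite{KK} has a negative answer (Proposition \ref{example}). The theorem also applies to singular measures. For example, one may round the $i$th Gaussian coordinate to the lattice $\varepsilon_i\mathbb Z$, where $\sum\varepsilon_i^2<\infty$. All finite-dimensional projections of $\nu$ are then discrete, so estimates through $I(g)$ or $\Ent g$ say nothing.

As in \cite{KK}, the a priori estimate comes from stability of a Gaussian inequality, but the argument is different. Suppose that $a=W_1(\mu,\gamma)$ is very large while $W_1(\nu,\gamma)$ stays bounded. Bobkov's isoperimetric inequality shows that the deficit of $\mu$ in the Talagrand inequality is $O(a\log a)$, whereas both sides of that inequality are of order $a^2$. Consequently $\mu$ splits, at an entropy cost much smaller than $a$, into pieces that are within distance $o(a)$ of shifts of $\gamma$ on average. Non-degeneracy of $\nu$ forces the shifts to be much shorter than $a$, which is a contradiction.

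Finally, we prove a dimension-free continuity estimate for finite-dimensional solutions. It yields existence, uniqueness and continuous dependence on the Wiener space at the same time.

\section{Stability results}

\subsection{Notation}

In Sections 2 and 3, $\gamma$ is the standard Gaussian measure on $\R^n$ and $\gamma_m$ is its shift by $m$. The letters $C,c$ denote positive universal constants, which may change from line to line. We write $\|M\|$ for the Hilbert--Schmidt norm of a matrix and $f^\pm=\max(\pm f,0)$. Couplings with a common marginal are glued without further comment.

The relative entropy $\Ent(\mu'|\mu)=\int\log\frac{d\mu'}{d\mu}\,d\mu'$ satisfies
\begin{equation}\label{abslog}
\int\Bigl|\log\frac{d\mu'}{d\mu}\Bigr|\,d\mu'\le\Ent(\mu'|\mu)+1 .
\end{equation}
The Talagrand inequality states that the deficit
$$
\delta(\rho)=\Ent\rho-\tfrac12W_2^2(\rho\cdot\gamma,\gamma)
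$$
is non-negative.

Let $P_\tau$ be the Ornstein--Uhlenbeck semigroup. The measures $P_\tau\rho\cdot\gamma$ move with velocity $-\nabla\log P_\tau\rho$, and (see \cite{OV}, \cite{BGL})
\begin{equation}\label{flow}
\begin{gathered}
\Ent\rho=\int_0^\infty I(P_\tau\rho)\,d\tau,\\
W_p(\rho\cdot\gamma,\gamma)\le\int_0^\infty\|\nabla\log P_\tau\rho\|_{L^p(P_\tau\rho\cdot\gamma)}\,d\tau .
\end{gathered}
\end{equation}
Since $\nabla P_\tau=e^{-\tau}P_\tau\nabla$, Jensen's inequality gives, for $\rho\in W^{1,1}(\gamma)$,
\begin{equation}\label{WpI}
W_p(\rho\cdot\gamma,\gamma)\le\|\nabla\rho/\rho\|_{L^p(\rho\cdot\gamma)} .
\end{equation}
For probability densities $\rho_0,\rho_1\in W^{1,1}(\gamma)$ and $u=\rho_0-\rho_1$ we also have (cf.~\cite{BWS})
\begin{equation}\label{HLL}
\begin{gathered}
W_1(\rho_0\cdot\gamma,\rho_1\cdot\gamma)\le\|\nabla u\|_{L^1(\gamma)},\\
\|u\|^2_{L^1(\gamma)}\le4W_1(\rho_0\cdot\gamma,\rho_1\cdot\gamma)\,\|\nabla u\|_{L^1(\gamma)} .
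\end{gathered}
\end{equation}
Both follow by duality from the identity
$$
\int fu\,d\gamma=\int uP_\tau f\,d\gamma+\int_0^\tau\!\!\int\langle\nabla P_\sigma f,\nabla u\rangle\,d\gamma\,d\sigma
$$
and the bound $|\nabla P_\sigma f|\le\min\{e^{-\sigma}\operatorname{Lip}f,\ (2\sigma)^{-1/2}\sup|f|\}$.

\subsection{A decomposition controlled by the Talagrand deficit}

The idea that a small deficit should produce a mixture of nearly Gaussian measures appears, for the log-Sobolev inequality, in the work of Eldan, Lehec and Shenfeld \cite{ELS}. The martingale used below is a reparametrization of the F\"ollmer drift, which was applied to the Talagrand deficit by Mikulincer \cite{Mik}. The following rough statement is sufficient for us.

\begin{proposition}\label{decomp}
Let $\mu=\rho\cdot\gamma$ have finite entropy and let $0<s\le\frac12$. Then $\mu$ is a finite convex combination $\sum p_j\mu_j$ of probability measures with means $m_j$ such that
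\begin{gather*}
\sum_jp_j\Ent(\mu_j|\mu)\le2s^2\Ent\rho,\\
\sum_jp_j\Ent(\mu_j|\gamma_{m_j})\le3s^2\Ent\rho+\frac{18\,\delta(\rho)}{s}.
\end{gather*}
\end{proposition}

\begin{proof}
We may assume that $\Ent\rho>0$. Let $X\sim\mu$ and $G,G'\sim\gamma$ be independent. For $0<r<1$ the vector $X_r=rX+\sqrt{1-r^2}\,G$ has density $\rho_r=P_{\log(1/r)}\rho$ with respect to $\gamma$. Put
$$
v_r=r^{-1}\nabla\log\rho_r,\qquad q(r)=\bigl(\E|v_r(X_r)|^2\bigr)^{1/2}.
$$
Differentiating the Mehler kernel gives
\begin{equation}\label{tweedie}
\E[X|X_r]=rX_r+(1-r^2)v_r(X_r).
\end{equation}
For $0<\lambda<1$ the vector $\widetilde X=\lambda X_r+\sqrt{1-\lambda^2}\,G'$ has the law of $X_{\lambda r}$, and the commutation rule for $\nabla P_\tau$ gives
\begin{equation}\label{mart}
\E[v_r(X_r)|\widetilde X]=v_{\lambda r}(\widetilde X).
\end{equation}
Thus $q$ is finite and non-decreasing. By (\ref{flow}), $\Ent\rho=\int_0^1rq(r)^2dr$ and $W_2(\mu,\gamma)\le\int_0^1q(r)\,dr$. Setting $Q=\int_s^1(q(r)^2-q(s)^2)\,dr$, we obtain
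\begin{align*}
\delta(\rho)&\ge\int_0^1q(r)\int_0^r\bigl(q(r)-q(u)\bigr)\,du\,dr\\
&\ge s\int_s^1q(r)\bigl(q(r)-q(s)\bigr)\,dr\ge\frac{sQ}2 .
\end{align*}
Monotonicity of $q$ also shows that
\begin{equation}\label{Q}
\Ent\rho-\tfrac12q(s)^2\le Q,\qquad q(\sqrt2s)^2-q(s)^2\le4Q .
\end{equation}

Write $v=v_s$ and
$$
X'=\frac{X_{\sqrt2s}+G'}{\sqrt2},\qquad X''=\frac{X_{\sqrt2s}-G'}{\sqrt2}.
$$
Both $(X,X')$ and $(X,X'')$ are distributed as $(X,X_s)$. The mutual information of $X'$ and $X''$ is at most the entropy of their joint law relative to $\gamma\otimes\gamma$. By orthogonal invariance this entropy is $\Ent\rho_{\sqrt2s}\le2s^2\Ent\rho$.

By (\ref{mart}) and (\ref{Q}), both $v(X')$ and $v(X'')$ are within $2\sqrt Q$ of $v_{\sqrt2s}(X_{\sqrt2s})$ in $L^2$. Hence
$$
\E\langle v(X'),v(X'')\rangle\ge q(s)^2-8Q .
$$
Formula (\ref{tweedie}), applied to $X_{\sqrt2s}$ with the parameter $1/\sqrt2$, gives
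$\sqrt2\,\E[X_{\sqrt2s}|X'']=X''+sv(X'')$. In other words, $\E[X'|X'']=sv(X'')$.

Now let $J$ be conditionally independent of $X$ given $X'$ and such that $(X',J)$ has the law of $(X',X'')$. By the data processing inequality, the mutual information of $X$ and $J$ is at most $2s^2\Ent\rho$. Moreover,
$$
\E\langle X,v(J)\rangle=\E\langle sX'+(1-s^2)v(X'),v(X'')\rangle\ge q(s)^2-8Q .
$$
Approximating $v(J)$ in $L^2$, we find a function $\xi$ of $J$ with finitely many values such that
$$
\E\bigl(2\langle X,\xi\rangle-|\xi|^2\bigr)\ge q(s)^2-16Q-2s^2\Ent\rho .
$$
Let $\mu_j$ be the conditional laws of $X$ given the values of $\xi$, and let $p_j>0$ be the probabilities of these values. The left-hand side above is at most $\sum p_j|m_j|^2$. The sum $\sum p_j\Ent(\mu_j|\mu)$ is the mutual information of $X$ and $\xi$, which proves the first inequality. Finally,
\begin{align*}
\sum p_j\Ent(\mu_j|\gamma_{m_j})&=\Ent\rho+\sum p_j\Ent(\mu_j|\mu)-\tfrac12\sum p_j|m_j|^2\\
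&\le3s^2\Ent\rho+9Q,
\end{align*}
and $Q\le2\delta(\rho)/s$.
\end{proof}

\subsection{A transportation inequality for log-concave measures}

From here to the end of Section 3 we work in the following setting.

\medskip
{\bf Assumption I.} The probability measure $\mu=\rho\cdot\gamma=e^{-\varphi}\cdot\gamma$ is log-concave and $\rho\in W^{1,1}(\gamma)$.
\medskip

We choose the version of $\varphi$ for which $\varphi+|x|^2/2$ is convex and lower semicontinuous. Let $\Omega$ be the set where $\varphi$ is finite and differentiable, so that $\mu(\Omega)=1$. We use the notation
$$
X\sim\mu,\qquad Y=X+\nabla\varphi(X),\qquad R=|\nabla\varphi(X)|,
$$
and $\nu$ is the law of $Y$. Note that $\E R<\infty$ and $\E|\varphi(X)|<\infty$. The variable $\langle X,Y\rangle$ is integrable by \cite[Lemma 5]{CK}, and integration by parts with a cut-off gives $\E\langle X,Y\rangle=n$.

Convexity means that for $\bar x\in\R^n$, $x\in\Omega$ and $y=x+\nabla\varphi(x)$,
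\begin{equation}\label{B}
B(\bar x,x):=\varphi(\bar x)+\tfrac12|y-\bar x|^2-\varphi(x)-\tfrac12|y-x|^2\ge0 .
\end{equation}
The letter $a$ will denote any number such that
$$
a\ge a(\rho):=2+W_1(\mu,\gamma)+W_1(\nu,\gamma).
$$
If $f$ is $1$-Lipschitz, then $\int|f-\int f\,d\gamma|\,d\mu\le1+W_1(\mu,\gamma)$, and so
\begin{equation}\label{FM}
\E|f(X)-\E f(X)|\le2a .
\end{equation}
By E.~Milman's theorem \cite[Theorem 1.5]{Mil}, for a log-concave measure (\ref{FM}) implies the Cheeger and Poincar\'e inequalities
\begin{equation}\label{cheeger}
\begin{gathered}
\E|f(X)-\E f(X)|\le Ca\,\E|\nabla f(X)|,\\
\operatorname{Var}f(X)\le Ca^2\,\E|\nabla f(X)|^2
\end{gathered}
\end{equation}
for $f\in L^1(\mu)$ locally Lipschitz in the interior of the support. It also implies, for $1$-Lipschitz $f$,
\begin{equation}\label{conc}
\PP\bigl(|f(X)-\E f(X)|\ge t\bigr)\le Ce^{-ct/a}.
\end{equation}

The next lemma is a version of the inequalities of Cordero-Erausquin \cite{CE}; see also \cite[Section 3]{CK}. We include a proof because $\varphi$ may take the value $+\infty$.

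\begin{lemma}\label{tangent}
{\rm(i)} Let $\mu'=\rho'\cdot\gamma$ be a probability measure with bounded support and finite entropy. Let $S$ be the Brenier map taking $\mu$ to $\mu'$, let $U=S(X)-X$, and put
$$
\Theta=-\log\rho'(S(X))+\tfrac12|Y-S(X)|^2-\varphi(X)-\tfrac12R^2 .
$$
Then $\Theta$ is integrable and
$$
\E\Theta\le t^2-\frac{ct}{a}\,\E|U-\E U|,\qquad 0\le t\le\tfrac12 .
$$

{\rm(ii)} If a probability measure $\mu'$ has a bounded density with respect to $\mu$, then $X$ can be coupled with $X'\sim\mu'$ so that $\E B(X',X)\le\Ent(\mu'|\mu)$.
\end{lemma}

\begin{proof}
(i) We can take $S$ to be the gradient of a Lipschitz convex function on $\R^n$. Let $DS$ be its Alexandrov derivative. The change of variables formula of \cite{McC} states that
$$
\rho(x)e^{-|x|^2/2}=\rho'(S(x))e^{-|S(x)|^2/2}\det DS(x)\quad\mu\text{-a.e.}
$$
Hence $\Theta=\log\det DS(X)-\langle Y,U\rangle$, and both terms are integrable.

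For $\lambda>-1$ and $|\tau|\le\frac12$ one has $\lambda-\log(1+\lambda)\ge\tau\lambda-\tau^2$. Apply this to the eigenvalues $\lambda_i$ of a symmetric matrix $M>-{\rm Id}$, with $\tau_i=t\lambda_i/\|M\|$. Summation gives
$$
F(M):=\Tr M-t\|M\|\ge\log\det({\rm Id}+M)-t^2 .
$$
Note also that $F(M)\ge-2n$ for $M\ge-{\rm Id}$.

Let $S_\varepsilon$ be a mollification of $S$ and $U_\varepsilon(x)=S_\varepsilon(x)-x$. Then $DU_\varepsilon\ge-{\rm Id}$, $S_\varepsilon\to S$ boundedly a.e., and $DS_\varepsilon\to DS$ a.e. Integration by parts gives
$$
\E\langle Y,U_\varepsilon(X)\rangle=\E F(DU_\varepsilon(X))+t\,\E\|DU_\varepsilon(X)\| .
$$
Applying the Cheeger inequality to $\langle U_\varepsilon,z\rangle$ and integrating in $z$ against $\gamma$, we get
$$
\E\|DU_\varepsilon(X)\|\ge\frac ca\,\E|U_\varepsilon(X)-\E U_\varepsilon(X)|.
$$
Fatou's lemma now yields the required inequality
$$
\E\langle Y,U\rangle\ge\E\log\det DS(X)-t^2+\frac{ct}a\,\E|U-\E U| .
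$$

(ii) We have $B(S(X),X)=\Theta+\log\frac{\rho'}{\rho}(S(X))$. So for bounded support it suffices to take $t=0$ in (i). In general, condition $\mu'$ on large balls and pass to a weak limit of the couplings. The relative entropies converge, and $B$ is non-negative and lower semicontinuous on $\R^n\times\Omega$.
\end{proof}

\section{Dimension-free a priori estimates}

{\bf Assumption II.} In addition to Assumption I, $\E X=0$.
\medskip

Throughout this section $w=1+W_1(\nu,\gamma)$ and $\kappa=\kappa(\nu)$, where the infimum defining $\kappa$ is taken over unit vectors of $\R^n$. We first estimate the solution in terms of $a$. We then bound $a(\rho)$ in terms of $w$ and $\kappa$.

\subsection{Integrability of the potential and its gradient}

\begin{lemma}\label{rough}
{\rm(i)} $\E R\le Ca$.

{\rm(ii)} $\PP\bigl(|\varphi(X)|^{1/2}>t\bigr)\le Ce^{-ct/a}$. In particular, $\Ent\rho\le Ca^2$.

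{\rm(iii)} If $G\sim\gamma$ is coupled with $X$ in any way, then
$$
R\le|Y-G|+\xi,\qquad\text{where }\xi\ge0\text{ and }\PP(\xi>t)\le Ce^{-ct/a}.
$$
\end{lemma}

\begin{proof}
Take $\bar X\sim\mu$ with $\E|Y-\bar X|\le a$. By (\ref{B}),
$$
R\le|Y-\bar X|+\sqrt{2|\varphi(\bar X)-\varphi(X)|}.
$$
The Cheeger inequality for $\varphi$ gives $\E R\le a+\sqrt{Ca\,\E R}$, which proves (i).

We have $\gamma(\rho>u)\le1/u$. So the coarea formula and the Gaussian isoperimetric inequality give, as in \cite{Led},
$$
\E R=\int|\nabla\rho|\,d\gamma\ge c\int_2^\infty\gamma(\rho>u)\sqrt{\log u}\,du\ge c\,\E\sqrt{\varphi^-(X)}-C .
$$
In addition, $\mu(\varphi>t)\le e^{-t}$. Hence, for a large universal $C_0$, the set
$$
\Lambda=\{x\in\Omega:\ |\nabla\varphi(x)|\le C_0a,\ -C_0^2a^2\le\varphi(x)\le2\}
$$
has $\mu(\Lambda)\ge\frac12$. Let $d(x)=\operatorname{dist}(x,\Lambda)$. By (\ref{FM}), $\int d(x)\,\mu(dx)\le4a$, and therefore $\int d(x)\,\gamma(dx)\le5a$. By (\ref{conc}) and Gaussian concentration, both $d(X)$ and $d(G)$ exceed $t$ with probability at most $Ce^{-ct/a}$.

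Inequality (\ref{B}) can be written as
$$
\varphi(\bar x)\ge\varphi(x)+\langle\nabla\varphi(x),\bar x-x\rangle-\tfrac12|\bar x-x|^2 .
$$
Taking $x\in\Lambda$ we obtain $\varphi^-\le C(a+d)^2$, which proves (ii). Taking instead $\bar x\in\Lambda$ we obtain
\begin{equation}\label{Rd}
\varphi(X)+\tfrac12R^2\le2+\tfrac12d(Y)^2 .
\end{equation}
Since $d(Y)\le|Y-G|+d(G)$, (iii) holds with $\xi=d(G)+2+\sqrt{2\varphi^-(X)}$.
\end{proof}

\subsection{The Kantorovich distance controls the solution}

The entropy of $\mu$ may be of order $a^2$, but its Talagrand deficit is almost linear in $a$.

\begin{lemma}\label{deficit}
One has $\delta(\rho)\le Cw\,a\log a$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the Gaussian isoperimetric function. Bobkov's inequality \cite{Bob} states that
$$
\mathcal U\Bigl(\int f\,d\gamma\Bigr)\le\int\sqrt{\mathcal U(f)^2+|\nabla f|^2}\,d\gamma
$$
for $f\in W^{1,1}(\gamma)$ with $0\le f\le1$. The function $\mathcal U$ is concave, vanishes at $0$ and $1$, and increases on $[0,\frac12]$. Furthermore,
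\begin{gather*}
\mathcal U(u)\le u\sqrt{2\log(1/u)},\\
\mathcal U(e^{-L^2/2})\ge(L-2)e^{-L^2/2}\quad(L\ge2).
\end{gather*}
Indeed, $\mathcal U(u)/u$ is the mean of the standard normal law conditioned on the half-line $(t,\infty)$ of measure $u$. The Talagrand inequality bounds this mean from above. It is at least $t$, and $t\ge L-2$ when $u=e^{-L^2/2}$.

Let $L=C_1a\log a$. By Lemma \ref{rough}(ii) the universal constant $C_1$ can be chosen so that $L\ge2$ and
$$
p:=\PP\bigl(L^2+2\varphi(X)\le0\bigr)\le\frac1L,\qquad\E\bigl(L^2+2\varphi(X)\bigr)^-\le1 .
$$
Apply Bobkov's inequality to $f=\min(1,\varepsilon\rho)$ with $\varepsilon=e^{-L^2/2}$. Since $(1-p)\varepsilon\le\int f\,d\gamma\le\varepsilon$, the left-hand side is at least $(1-p)\,\mathcal U(\varepsilon)$. Dividing by $\varepsilon$ we get
\begin{equation}\label{trunc}
L-3\le\E\sqrt{\bigl(L^2+2\varphi(X)+R^2\bigr)^+}.
\end{equation}
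Choose $G\sim\gamma$ and $\bar X\sim\mu$ with $\E|Y-G|\le w$ and $\E|\bar X-G|^2=W_2^2(\mu,\gamma)$. By (\ref{B}),
$$
2\varphi(X)+R^2\le2\varphi(\bar X)+\bigl(|\bar X-G|+|Y-G|\bigr)^2 .
$$
By the triangle inequality in the plane, the square root in (\ref{trunc}) is at most
$$
|Y-G|+\sqrt{\bigl(L^2+2\varphi(\bar X)\bigr)^++|\bar X-G|^2}.
$$
As $\E\varphi(\bar X)=-\Ent\rho$, Jensen's inequality gives
$$
L-3\le w+\sqrt{L^2+1-2\delta(\rho)}\le w+L+\frac{1-2\delta(\rho)}{2L}.
$$
Thus $\delta(\rho)\le(w+3)L+\frac12$.
\end{proof}

Non-degeneracy of $\nu$ enters through the next lemma.

\begin{lemma}\label{shifts}
Assume that $\kappa>0$ and put $K=2w/\kappa$. Let $\mu=\sum p_j\mu_j$ be a finite convex combination of probability measures with means $m_j$, where $p_j>0$. Set
$$
\alpha=\sum p_j\Ent(\mu_j|\mu),\qquad\beta=\sum p_j\Ent(\mu_j|\gamma_{m_j}).
$$
Then
$$
\kappa\sum p_j|m_j|\le C\bigl(\alpha+K\sqrt\beta+K^2\bigr).
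$$
\end{lemma}

\begin{proof}
Write $\alpha_j=\Ent(\mu_j|\mu)$ and $\beta_j=\Ent(\mu_j|\gamma_{m_j})$, and note that $K\ge2$. Take $G\sim\gamma$ with $\E|Y-G|\le w$. The event $\{|Y-G|\le K\}$ has probability at least $1-\kappa/2\ge\frac12$. Let $\PP'\le2\PP$ be the conditional probability given this event, $\E'$ the corresponding expectation, and $\nu'$ the law of $Y$ under $\PP'$.

We first construct a decomposition of $\nu'$ correlated with that of $\mu$. The set
$$
\Bigl\{\int f(y)\,y\,\nu'(dy):\ |f|\le1,\ \int f\,d\nu'=0\Bigr\}
$$
is convex and compact. By duality, its support function at a unit vector $h$ equals $\min_t\int|\langle h,y\rangle-t|\,d\nu'\ge\kappa/2$. So it contains the ball of radius $\kappa/2$ about the origin. Hence there are functions $f_j$ with
$$
|f_j|\le1,\qquad\int f_j\,d\nu'=0,\qquad\int f_j(y)\langle m_j,y\rangle\,d\nu'=\frac\kappa2|m_j| .
$$
Put $g_j=\frac12(f_j-\sum_ip_if_i)$ and $\nu_j=(1+g_j)\cdot\nu'$. These are probability measures and, since $\sum p_jm_j=0$,
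\begin{equation}\label{gain}
\sum p_j\nu_j=\nu',\qquad\sum p_j\int\langle m_j,y\rangle\,d(\nu_j-\nu')=\frac\kappa4\sum p_j|m_j| .
\end{equation}
Under both $\PP'$ and $(1+g_j(Y))\PP'$ we have $|Y-G|\le K$, and the law of $G$ is at most $4\gamma$. By the Talagrand inequality,
\begin{equation}\label{4K}
W_2(\nu',\nu_j)\le2\bigl(K+\sqrt{2\log4}\bigr)\le4K .
\end{equation}

Now let $\Gamma(y)=\inf_x\{\varphi(x)+\frac12|y-x|^2\}$. By (\ref{B}), $\Gamma(Y)=\varphi(X)+\frac12R^2$. Lemma \ref{rough}(iii) therefore shows that $\Gamma\in L^1(\nu')$. Set $\varphi_j(x)=\varphi(x)+\langle m_j,x\rangle-\frac12|m_j|^2$ and
$$
\Gamma_j(y):=\Gamma(y)+\langle m_j,y\rangle=\inf_x\bigl\{\varphi_j(x)+\tfrac12|y+m_j-x|^2\bigr\}.
$$
We have $\varphi_j=\log\frac{d\mu_j}{d\mu}-\log\frac{d\mu_j}{d\gamma_{m_j}}$ $\mu_j$-a.e., so (\ref{abslog}) gives
\begin{equation}\label{phij}
\int|\varphi_j|\,d\mu_j\le\alpha_j+\beta_j+2 .
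\end{equation}
By Lemma \ref{tangent}(ii) there is $X_j\sim\mu_j$ such that $B_j=B(X_j,X)$ satisfies $\E B_j\le\alpha_j$. Since $B_j\ge0$, it follows that $\E'B_j\le2\alpha_j$. With $Z_j=Y+m_j-X_j$ we have
\begin{equation}\label{Gj}
\varphi_j(X_j)+\tfrac12|Z_j|^2=\Gamma_j(Y)+B_j .
\end{equation}
The Talagrand inequality provides $\hat X_j\sim\mu_j$ with $\E|G+m_j-\hat X_j|^2\le2\beta_j$. Bound $\Gamma_j(Y)$ from above by taking $x=\hat X_j$ in the infimum. Then (\ref{phij}) and (\ref{Gj}) give
$$
\E'|Z_j|^2\le C(\alpha_j+\beta_j+K^2).
$$

By (\ref{4K}), under $\PP'$ we can couple $Y$ with $Y_j\sim\nu_j$ so that $\E'|Y_j-Y|^2\le16K^2$. Taking $x=X_j$ in the infimum and using (\ref{Gj}), we find
$$
\Gamma_j(Y_j)-\Gamma_j(Y)\le B_j+\langle Z_j,Y_j-Y\rangle+\tfrac12|Y_j-Y|^2 .
$$
Consequently,
$$
\int\Gamma_j\,d(\nu_j-\nu')\le2\alpha_j+CK\sqrt{\alpha_j+\beta_j+K^2}+8K^2 .
$$
Multiply by $p_j$ and sum. By (\ref{gain}) the terms containing $\Gamma$ cancel, and the left-hand side becomes $\frac\kappa4\sum p_j|m_j|$. Concavity of the square root and $K\sqrt\alpha\le K^2+\alpha$ finish the proof.
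\end{proof}

\begin{theorem}\label{apriori}
Under Assumptions I and II, in every dimension,
$$
a(\rho)\le C\Bigl(\frac{1+W_1(\nu,\gamma)}{\kappa(\nu)}\Bigr)^{10}.
$$
\end{theorem}

\begin{proof}
We may assume that $\kappa>0$. Let $a=a(\rho)$ and use the decomposition of Proposition \ref{decomp}. By Lemmas \ref{rough} and \ref{deficit},
$$
\alpha\le Cs^2a^2,\qquad\beta\le Cs^2a^2+Cs^{-1}w\,a\log a .
$$
The Talagrand inequality gives $W_1(\mu,\gamma)\le\sum p_j|m_j|+\sqrt{2\beta}$. Lemma \ref{shifts} and the inequality $Ksa\le K^2+s^2a^2$ now give, with a universal $C_2\ge1$,
$$
a\le\frac{C_2}\kappa\Bigl(s^2a^2+K\sqrt{s^{-1}w\,a\log a}+K^2\Bigr).
$$
Choose $s=\sqrt{\kappa/(2C_2a)}\le\frac12$. The first term on the right becomes $a/2$, whence
$$
a\le Cw^{3/2}\kappa^{-9/4}a^{3/4}\sqrt{\log a}+Cw^2\kappa^{-3}.
$$
Since $\sqrt{\log a}\le Ca^{1/40}$, either $a^{9/40}\le C(w/\kappa)^{9/4}$ or $a\le C(w/\kappa)^3$.
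\end{proof}

\begin{remark}
\rm
We do not claim that the exponent $10$ is optimal. Some dependence on $\kappa$ is necessary: on the line, $\nu=N(0,\varepsilon^2)$ is the moment measure of $\mu=N(0,\varepsilon^{-2})$.
\end{remark}

\subsection{Dependence on the moment measure}

Let $\rho_0,\rho_1$ satisfy Assumptions I and II. We mark the associated objects with the indices $0,1$ and put
$$
\omega(\tau)=\max_{i=0,1}\ \inf_{u\ge0}\bigl\{u\tau+\E(R_i-u)^+\bigr\}.
$$
The integral of $R_i$ over any event of probability at most $\tau$ is bounded by $\omega(\tau)$. As in \cite{CK} and \cite{HZ}, we compare two solutions through the optimal map between them. A truncation is needed because we control $R_i$ only in $L^1$.

\begin{proposition}\label{stab}
Let $a\ge\max\{a(\rho_0),a(\rho_1)\}$. For $0<t\le\frac12$, $L\ge Ca$ and $N>0$,
\begin{multline}\label{stab1}
W_1(\mu_0,\mu_1)\le\frac{Ca}t\Bigl(t^2+e^{-cL/a}+L^2\sqrt{a/N}\\
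+L\,\omega(Ca/N)+NW_1(\nu_0,\nu_1)\Bigr).
\end{multline}
If also $a\ge W_2(\nu_i,\gamma)$ for $i=0,1$, then
\begin{equation}\label{stab2}
W_1(\mu_0,\mu_1)\le Ca^{3/2}\,W_2(\nu_0,\nu_1)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $d_i$ be the distance functions from the proof of Lemma \ref{rough}. The $\mu_1$-mean of $d_0$ is at most $6a$. By (\ref{conc}), there is a bounded subset of $\{d_0<L\}$ of $\mu_1$-measure at least $1-\eta$, where $\eta=Ce^{-cL/a}\le\frac12$. Let $\mu_1'$ be $\mu_1$ conditioned on this subset. Define $\mu_0'$ symmetrically. The Poincar\'e inequality and Kantorovich duality give $W_1(\mu_i',\mu_i)\le Ca\sqrt\eta$. In particular, the mean of $\mu_i'$ has norm at most $Ca\sqrt\eta$. Since $\mu_i'\le2\mu_i$, Lemma \ref{rough}(ii) gives $\Ent(\mu_i'|\gamma)\le Ca^2$.

Couple $X_0$ and $X_1$ so that $\E|Y_0-Y_1|=W_1(\nu_0,\nu_1)$. Let $X_i'$ be the image of $X_i$ under the Brenier map taking $\mu_i$ to $\mu_{1-i}'$. By the Talagrand inequality, $\E|X_i'-X_i|^2\le Ca^2$. Put
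$$
\Theta_i=\varphi_{1-i}(X_i')+\tfrac12|Y_i-X_i'|^2-\varphi_i(X_i)-\tfrac12R_i^2 .
$$
This differs from the variable $\Theta$ of Lemma \ref{tangent}(i) by a constant between $0$ and $2\eta$. Therefore
\begin{equation}\label{upper}
\E\Theta_i\le t^2+C\sqrt\eta-\frac{ct}aW_1(\mu_0,\mu_1).
\end{equation}

We use two pointwise lower bounds. First, by (\ref{B}) for $\rho_0$ and $\rho_1$,
\begin{equation}\label{low1}
\begin{aligned}
\Theta_0+\Theta_1&=B_1(X_0',X_1)+B_0(X_1',X_0)+\langle Y_1-Y_0,X_0'-X_1'\rangle\\
&\ge-|Y_1-Y_0|\,|X_0'-X_1'| .
\end{aligned}
\end{equation}
Second,
\begin{equation}\label{low2}
\Theta_i\ge-|\varphi_{1-i}(X_i')|-|\varphi_i(X_i)|-2-\tfrac12L^2-LR_i .
\end{equation}
This is clear if $|Y_i-X_i'|\ge R_i$. Otherwise it follows from (\ref{Rd}), because $d_i(Y_i)\le|Y_i-X_i'|+L$. The first two terms on the right of (\ref{low2}) have $L^2$-norms at most $Ca^2\le CL^2$.

Finally,
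\begin{equation}\label{chain}
|X_0'-X_1'|\le|X_0'-X_0|+R_0+|Y_0-Y_1|+R_1+|X_1-X_1'| ,
\end{equation}
so $\PP(|X_0'-X_1'|>N)\le Ca/N$. Use (\ref{low2}) on this event and (\ref{low1}) on its complement:
$$
\E(\Theta_0+\Theta_1)\ge-CL^2\sqrt{a/N}-2L\,\omega(Ca/N)-NW_1(\nu_0,\nu_1).
$$
Together with (\ref{upper}) this proves (\ref{stab1}).

To prove (\ref{stab2}), couple $Y_0$ and $Y_1$ optimally for $W_2$ instead. By Lemma \ref{rough}(iii), the right-hand side of (\ref{chain}) has $L^2$-norm at most $Ca$. Combine (\ref{upper}) with (\ref{low1}) and let $L\to\infty$:
$$
W_1(\mu_0,\mu_1)\le\frac{Ca}t\bigl(t^2+aW_2(\nu_0,\nu_1)\bigr).
$$
If $aW_2(\nu_0,\nu_1)\le\frac14$, optimize in $t$. Otherwise use $W_1(\mu_0,\mu_1)\le2a$.
\end{proof}

\section{The moment measure problem on the Wiener space}

\subsection{Finite-dimensional approximations}

Now $\gamma$ is the Gaussian product measure on $\R^\infty$. Let $\pi_n$ be the projection onto the first $n$ coordinates and $E_n$ the corresponding conditional expectation under $\gamma$. A measure $\mu$ is log-concave if all the measures $\pi_n\mu$ are. Compactness of the set of couplings gives
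$$
W_p(\mu,\nu)=\sup_nW_p(\pi_n\mu,\pi_n\nu).
$$
The space $W^{1,1}(\gamma)$ is the completion of the smooth cylindrical functions in the norm $\int(|f|+|\nabla f|)\,d\gamma$ (see \cite{Bog}). For $f$ in this space, $\nabla E_nf=\pi_nE_n\nabla f$, $E_nf\to f$ in $W^{1,1}(\gamma)$, and $\nabla f=0$ a.e. on $\{f=0\}$. In particular, (\ref{WpI}) and (\ref{HLL}) remain valid on $\R^\infty$.

Let $\mathcal L$ be the set of probability densities $\rho\in W^{1,1}(\gamma)$ for which $\rho\cdot\gamma$ is centered and log-concave. For $\rho=e^{-\varphi}\in\mathcal L$ put $\nabla\varphi=-\nabla\rho/\rho$, and let $\MM(\rho)$ be the image of $\rho\cdot\gamma$ under $x+\nabla\varphi(x)$. Let $\mathcal P$ be the set of centered non-degenerate probability measures $\nu$ with $W_1(\nu,\gamma)<\infty$.

The cylindrical elements of $\mathcal L$ are the densities studied in Section 3. For such a density, $\MM(\rho)$ is the product of its finite-dimensional moment measure and the Gaussian measure in the remaining coordinates. These elements are dense in $\mathcal L$, because $E_n\mathcal L\subset\mathcal L$.

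\begin{lemma}\label{approx}
Let $W_1(\nu,\gamma)<\infty$.

{\rm(i)} The measure $\nu$ is non-degenerate if and only if $\kappa(\nu)>0$. Moreover, $\kappa$ is $1$-Lipschitz with respect to $W_1$, and $\kappa(\pi_n\nu)\ge\kappa(\nu)$.

{\rm(ii)} Let $\nu_n$ be the product of $\pi_n\nu$ and the Gaussian measure in the remaining coordinates. Then $W_1(\nu_n,\nu)\to0$.
\end{lemma}

\begin{proof}
Write $Y=G+Z$ with $Y\sim\nu$, $G\sim\gamma$ and $\E|Z|<\infty$. Then $\hat h(Y)=\hat h(G)+\langle h,Z\rangle$.

(i) Suppose that $\kappa(\nu)=0$. Then $\hat h_k(Y)-t_k\to0$ in probability for some unit vectors $h_k$ and numbers $t_k$. The $t_k$ are bounded, since $\E|\hat h_k(Y)|\le1+\E|Z|$. So we may assume that $t_k\to t$ and $h_k\to h$ weakly. Then $\langle h_k,Z\rangle\to\langle h,Z\rangle$ a.s., and the jointly Gaussian variables $\hat h_k(G)$ converge in probability, hence in $L^2$. It follows that $h_k\to h$ in norm. Thus $|h|=1$ and $\hat h(Y)=t$ a.s. The other assertions follow directly from the definition of $\kappa$.

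(ii) We can realize $Z$ as a function of $G$ and an independent uniform variable $\zeta$. Put $Z_n=\pi_n\E[Z|\pi_nG,\zeta]$, so that $\E|Z_n-Z|\to0$. The law $\tilde\nu_n$ of $G+Z_n$ has the same product structure as $\nu_n$. Hence
$$
W_1(\nu_n,\tilde\nu_n)=W_1(\pi_n\nu,\pi_n\tilde\nu_n)\le W_1(\nu,\tilde\nu_n)\le\E|Z_n-Z| ,
$$
and the triangle inequality applies.
\end{proof}

\begin{lemma}\label{direct}
The map $\MM$ takes $\mathcal L$ into $\mathcal P$ and is continuous from $W^{1,1}(\gamma)$ to $W_1$.
\end{lemma}

\begin{proof}
By (\ref{WpI}), $W_1(\MM(\rho),\gamma)\le2\int|\nabla\rho|\,d\gamma$. Let $X\sim\rho\cdot\gamma$ and $Y=X+\nabla\varphi(X)$. Integration by parts gives, for $h\in H$ and each coordinate $X^i$ of $X$,
$$
\E\hat h(Y)=0,\qquad\E\bigl[\hat h(Y)\arctan X^i\bigr]=h_i\,\E\frac1{1+(X^i)^2}.
$$
So $\MM(\rho)$ is centered and non-degenerate.

Let $\rho_k\to\rho$ in $\mathcal L$. For a $1$-Lipschitz cylindrical $f$ write
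$$
\int f\,d\MM(\rho)=\int f\rho\,d\gamma+\int\bigl[f(x+\nabla\varphi)-f(x)\bigr]\rho\,d\gamma .
$$
By Kantorovich duality and (\ref{HLL}),
$$
W_1(\MM(\rho_k),\MM(\rho))\le\|\nabla\rho_k-\nabla\rho\|_{L^1(\gamma)}+\int u_k\,d\gamma,
$$
where
$$
u_k=\min(\rho_k,\rho)|\nabla\varphi_k-\nabla\varphi|+(\rho_k-\rho)^+|\nabla\varphi_k|+(\rho-\rho_k)^+|\nabla\varphi| .
$$
Here $u_k\to0$ in measure and $0\le u_k\le|\nabla\rho_k|+|\nabla\rho|$. Hence $\int u_k\,d\gamma\to0$.
\end{proof}

\subsection{Existence, uniqueness and continuity}

\begin{proposition}\label{limit}
Let $\rho_k\in\mathcal L$ be cylindrical, and suppose that $\nu_k=\MM(\rho_k)$ converge in $W_1$ to $\nu\in\mathcal P$. Then $\rho_k$ converge in $W^{1,1}(\gamma)$ to some $\rho\in\mathcal L$, and $\MM(\rho)=\nu$.
\end{proposition}

\begin{proof}
{\it Step 1: convergence in $L^1(\gamma)$.} By Lemma \ref{approx}(i) and Theorem \ref{apriori}, $a=\sup_ka(\rho_k)<\infty$. Take $Y\sim\nu$, $G\sim\gamma$ and $X_k\sim\mu_k=\rho_k\cdot\gamma$ such that $\E|Y-G|<\infty$ and $\E|Y_k-Y|\to0$, where $Y_k=X_k+\nabla\varphi_k(X_k)$. By Lemma \ref{rough}(iii),
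$$
R_k\le|Y_k-Y|+|Y-G|+\xi_k ,
$$
so the variables $R_k$ are uniformly integrable. Therefore $\omega(\tau)\to0$ as $\tau\to0$, uniformly over all pairs $\rho_k,\rho_l$. Apply (\ref{stab1}) to such a pair in a common $\R^n$. Let first $k,l\to\infty$, then $N\to\infty$, then $L\to\infty$, and finally $t\to0$. We obtain $W_1(\mu_k,\mu_l)\to0$.

By (\ref{HLL}) and Lemma \ref{rough}(i), $\rho_k$ converge in $L^1(\gamma)$ to a probability density $\rho=e^{-\varphi}$. The measure $\mu=\rho\cdot\gamma$ is log-concave. It is centered, since the bound on $\Ent\rho_k$ bounds the second moment of each coordinate. It now suffices to prove the remaining assertions along subsequences for which $\rho_k\to\rho$ a.e.

{\it Step 2: identification of the limit.} Fix $i$. On almost every line in the $i$th coordinate direction, the convex functions $\varphi_k+x_i^2/2$ converge a.e. to a limit with values in $(-\infty,+\infty]$. Up to a null set, the limit is finite on an interval. Inside this interval the convergence is locally uniform, and the derivatives converge a.e. (see \cite[Theorems 10.8 and 24.5]{Roc}). Thus $\partial_i\varphi_k$ converge $\mu$-a.e. to some function $V_i$. By Fatou's lemma, $V=(V_i)$ satisfies $\int|V|\,d\mu\le Ca$.

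The $R_k$ are uniformly integrable and $\rho_k\to\rho$ in $L^1(\gamma)$. It follows that
\begin{equation}\label{UI}
\begin{gathered}
\{|\nabla\rho_k|\}\text{ is uniformly integrable with respect to }\gamma,\\
\int_{\{\rho=0\}}|\nabla\rho_k|\,d\gamma\to0 .
\end{gathered}
\end{equation}
Hence $\partial_i\rho_k\to-\rho V_i$ in $L^1(\gamma)$, and $\nabla E_n\rho=-\pi_nE_n(\rho V)$ for each $n$. Letting $n\to\infty$, we see that $\rho\in\mathcal L$ and $\nabla\varphi=V$. The coordinates of $\nabla\varphi_k$ converge $\mu$-a.e. and $\mu_k\to\mu$ in variation. So $\nu_k\to\MM(\rho)$ weakly, that is, $\MM(\rho)=\nu$.

{\it Step 3: convergence of gradients in the norm of $H$.} Put
$$
e_k=\varphi_k+\tfrac12|\nabla\varphi_k|^2,\qquad e=\varphi+\tfrac12|\nabla\varphi|^2,
$$
with $e_k=+\infty$ where $\rho_k=0$. By Step 2, $\liminf e_k\ge e$ $\mu$-a.e. By the same step we may assume that $Y=X+\nabla\varphi(X)$ with $X\sim\mu$. Inequality (\ref{B}) for $\rho_k$ gives
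$$
e_k(X_k)\le\varphi_k(X)+\tfrac12|Y_k-X|^2 .
$$
The right-hand side tends to $e(X)$ in probability. Since $\mu_k\to\mu$ in variation,
$$
\limsup_{k\to\infty}\int\arctan e_k\,d\mu\le\int\arctan e\,d\mu .
$$
Together with the lower bound, this shows that $e_k\to e$ in $\mu$-measure. Hence $|\nabla\varphi_k|\to|\nabla\varphi|$ in $\mu$-measure. In $\ell^2$, convergence of the coordinates and of the norms implies strong convergence, so $|\nabla\varphi_k-\nabla\varphi|\to0$ in $\mu$-measure. Now (\ref{UI}) gives $\int|\nabla\rho_k-\nabla\rho|\,d\gamma\to0$.
\end{proof}

\begin{theorem}\label{main}
The map $\MM$ is a homeomorphism of $\mathcal L\subset W^{1,1}(\gamma)$ onto $(\mathcal P,W_1)$.
\end{theorem}

\begin{proof}
By Lemma \ref{direct}, $\MM\colon\mathcal L\to\mathcal P$ is continuous.

Let $\nu\in\mathcal P$. The measure $\pi_n\nu$ is centered and is not supported by a hyperplane. By \cite[Theorem 2]{CK} it is the moment measure of an essentially continuous convex function $\Phi_n$, and $e^{-\Phi_n}\in W^{1,1}(\R^n)$ by \cite[Lemmas 3 and 4]{CK}. After centering we get a cylindrical $\rho_n\in\mathcal L$ with $\MM(\rho_n)=\nu_n$, where $\nu_n$ is as in Lemma \ref{approx}(ii). By Proposition \ref{limit}, $\rho_n$ converge to a solution of $\MM(\rho)=\nu$.

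If $\MM(\rho)=\MM(\rho')$, then by Lemma \ref{direct} the sequence $E_1\rho$, $E_1\rho'$, $E_2\rho$, $E_2\rho',\dots$ satisfies the hypothesis of Proposition \ref{limit}. So it converges, and $\rho=\rho'$.

Finally, let $\rho_k,\rho\in\mathcal L$ and $\MM(\rho_k)\to\MM(\rho)$. Choose cylindrical $\tilde\rho_k\in\mathcal L$ with
$$
\|\tilde\rho_k-\rho_k\|_{W^{1,1}(\gamma)}+W_1(\MM(\tilde\rho_k),\MM(\rho_k))\le1/k .
$$
Proposition \ref{limit} and uniqueness give $\tilde\rho_k\to\rho$. Hence $\rho_k\to\rho$.
\end{proof}

\subsection{Estimates for the solution and sharpness}

\begin{theorem}\label{estimates}
Let $\nu\in\mathcal P$, $\rho=e^{-\varphi}=\MM^{-1}(\nu)$, $\mu=\rho\cdot\gamma$, and
$$
A=A(\nu)=\Bigl(\frac{1+W_1(\nu,\gamma)}{\kappa(\nu)}\Bigr)^{10}.
$$

{\rm(i)} One has $\Ent\rho\le CA^2$ and $\int\exp(c|\varphi|^{1/2}/A)\,d\mu\le2$. The measure $\mu$ satisfies the Poincar\'e inequality with constant $CA^2$ for cylindrical functions of class $C_b^1$.

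{\rm(ii)} For $1\le p<\infty$,
$$
\tfrac12W_p(\nu,\gamma)\le\|\nabla\varphi\|_{L^p(\mu)}\le W_p(\nu,\gamma)+CpA .
$$

{\rm(iii)} If $W_2(\nu,\gamma)<\infty$, then $W_2^2(\mu,\nu)=I(\rho)$, and $\rho$ minimizes $\mathcal F_\gamma$ among probability densities of finite entropy. In particular,
$$
\mathcal F_\gamma\ge-\tfrac12\bigl(W_2(\nu,\gamma)+CA\bigr)^2 .
$$

{\rm(iv)} If $\nu_0,\nu_1\in\mathcal P$ and $A(\nu_i)+W_2(\nu_i,\gamma)\le A'$, then the corresponding solutions satisfy
$$
W_1(\mu_0,\mu_1)\le C(A')^{3/2}\,W_2(\nu_0,\nu_1)^{1/2}.
$$
\end{theorem}

\begin{proof}
Let $\rho_n$ be the centered solutions for $\pi_n\nu$. By Theorem \ref{apriori}, $a(\rho_n)\le CA$. Since $\rho_n\to\rho$ in $W^{1,1}(\gamma)$, the laws of $(\varphi_n,|\nabla\varphi_n|)$ under $\rho_n\cdot\gamma$ converge weakly to the law of $(\varphi,|\nabla\varphi|)$ under $\mu$. Passing to the limit in Lemma \ref{rough}, (\ref{cheeger}) and (\ref{stab2}), we get (i), (iv) and the upper bound in (ii). The lower bound follows from (\ref{WpI}) and $W_p(\mu,\nu)\le\|\nabla\varphi\|_{L^p(\mu)}$.

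Let us prove (iii). Let $X\sim\mu$ and $Y=X+\nabla\varphi(X)$, and let $\bar X\sim\mu$ be coupled with $Y$ optimally for $W_2$. Write (\ref{B}) for $E_n\rho$ at the points $\pi_n\bar X$, $\pi_nX$ and let $n\to\infty$. By martingale convergence,
$$
\varphi(X)+\tfrac12|Y-X|^2\le\varphi(\bar X)+\tfrac12|Y-\bar X|^2\quad\text{a.s.}
$$
Taking expectations gives $I(\rho)\le W_2^2(\mu,\nu)$. The reverse inequality holds because $(X,Y)$ is a coupling of $\mu$ and $\nu$.

By \cite{S}, $\rho_n$ minimizes the finite-dimensional functional. So for any probability density $\rho'$ of finite entropy,
$$
\Ent E_n\rho'-\tfrac12W_2^2\bigl(\pi_n(\rho'\cdot\gamma),\pi_n\nu\bigr)\ge\Ent\rho_n-\tfrac12I(\rho_n).
$$
The left-hand side tends to $\mathcal F_\gamma(\rho')$. By Lemma \ref{rough}, the variables $\varphi_n(X_n)$ and $R_n^2$ are uniformly integrable. Hence the right-hand side tends to $\Ent\rho-\frac12I(\rho)=\mathcal F_\gamma(\rho)$.
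\end{proof}

\begin{remark}
\rm
Every measure $\nu=g\cdot\gamma$ is non-degenerate. If $g\sqrt{\log(1+g)}\in L^1(\gamma)$, then $W_1(\nu,\gamma)<\infty$. This follows from Kantorovich duality and the H\"older inequality for Orlicz spaces, since $1$-Lipschitz functions with zero mean are uniformly subgaussian under $\gamma$.

If $\Ent g<\infty$, then $W_2^2(\nu,\gamma)\le2\Ent g$. Moreover, $\gamma(|\hat h-t|<\tau)\le\tau$ for $|h|=1$, and the entropy inequality
$$
\nu(S)\log\frac1{\gamma(S)}\le\Ent g+\log2
$$
gives $\kappa(\nu)\ge\frac18e^{-2\Ent g}$. Since $\Ent g\le\frac12I(g)$, Theorem \ref{estimates} contains the main theorem of \cite{KK}. The bounds for $\|\nabla\varphi\|_{L^p(\mu)}$ with $p>2$ were obtained in \cite{KK} under a Poincar\'e inequality for $\nu$. Part (ii) shows that the exact condition is $W_p(\nu,\gamma)<\infty$.
\end{remark}

Below the class $L\sqrt{\log L}$ the problem may have no solution, even if the Sobolev requirement is dropped. For any log-concave $\mu=e^{-\varphi}\cdot\gamma$, the conditional measures on coordinate lines are log-concave. So the derivatives $\partial_k\varphi$ exist $\mu$-a.e., and $T(x)=(x_k+\partial_k\varphi(x))_{k\ge1}$ is well defined.

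\begin{proposition}\label{example}
Let $(e_k)$ be the standard basis of $H$, and let
$$
\nu=g\cdot\gamma=\sum_{k\ge1}2^{-k-1}\bigl(\gamma_{2^ke_k}+\gamma_{-2^ke_k}\bigr).
$$
Then $\int x_ig\,d\gamma=0$ for all $i$, and $g\log^\theta(1+g)\in L^1(\gamma)$ for all $0<\theta<\frac12$. However, $\nu\ne\mu\circ T^{-1}$ for every log-concave probability measure $\mu=e^{-\varphi}\cdot\gamma$.
\end{proposition}

\begin{proof}
Each coordinate is integrable and symmetric under $\nu$. The function $u\log^\theta(1+u)$ is convex, so
$$
\int g\log^\theta(1+g)\,d\gamma\le C\sum_k2^{-k}4^{k\theta}<\infty .
$$

Let $\mu\ll\gamma$ be log-concave, and let $m_k(t)$ be the total mass of the minimum of $\mu$ and its shift by $te_k$. By Pr\'ekopa's theorem, applied to $\pi_n\mu$ with $n\to\infty$, the function $m_k$ is log-concave. We have $m_k(0)=1$, and Fatou's lemma gives
$$
\liminf_{t\downarrow0}\frac{1-m_k(t)}t\ge\frac12\int|T_k|\,d\mu .
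$$
Therefore $\int|T_k|\,d\mu\le-\frac2t\log m_k(t)$ for $t>0$, an inequality going back to Krugova \cite{Kr}.

Approximating the density of $\mu$ in $L^1(\gamma)$ by cylindrical densities, we see that $m_k(t)\to2\gamma(x_1>t/2)$ as $k\to\infty$. Letting $k\to\infty$ and then $t\to0$, we obtain
$$
\limsup_{k\to\infty}\int|T_k|\,d\mu\le\sqrt{2/\pi}.
$$
On the other hand, $\int|y_k|\,d\nu\ge(1-2^{-k})\sqrt{2/\pi}+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} D.~Bakry, I.~Gentil, M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{BB} R.~J.~Berman, B.~Berndtsson, Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties, Ann. Fac. Sci. Toulouse Math. 22 (2013), 649--711.

\bibitem{Bob} S.~G.~Bobkov, An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space, Ann. Probab. 25 (1997), 206--214.

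\bibitem{Bog} V.~I.~Bogachev, \emph{Gaussian measures}, Amer. Math. Soc., 1998.

\bibitem{BWS} V.~I.~Bogachev, F.-Y.~Wang, A.~V.~Shaposhnikov, Estimates for Kantorovich norms on manifolds, Dokl. Math. 92 (2015).

\bibitem{BR} G.~Bonnet, Y.~A.~Rubinstein, Quantitative stability and numerical resolution of the moment measure problem, arXiv:2604.09914.

\bibitem{CE} D.~Cordero-Erausquin, Transport inequalities for log-concave measures, quantitative forms, and applications, Canad. J. Math. 69 (2017), 481--501.

\bibitem{CK} D.~Cordero-Erausquin, B.~Klartag, Moment measures, J. Funct. Anal. 268 (2015), 3834--3866; arXiv:1304.0630.

\bibitem{ELS} R.~Eldan, J.~Lehec, Y.~Shenfeld, Stability of the logarithmic Sobolev inequality via the F\"ollmer process, Ann. Inst. H. Poincar\'e Probab. Statist. 56 (2020), 2253--2269.

\bibitem{F} M.~Fathi, A sharp symmetrized form of Talagrand's transport-entropy inequality for the Gaussian measure, Electron. Commun. Probab. 23 (2018); arXiv:1806.06389.

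\bibitem{FU} D.~Feyel, A.~S.~\"Ust\"unel, Monge--Kantorovitch measure transportation and Monge--Amp\`ere equation on Wiener space, Probab. Theory Related Fields 128 (2004), 347--385.

\bibitem{HZ} B.-X.~Han, Z.-N.~Zhu, The coupled Bochner method in optimal transport, arXiv:2611.40681.

\bibitem{KK} A.~V.~Kolesnikov, E.~D.~Kosov, Moment measures and stability for Gaussian inequalities, Theory Stoch. Process. 22(38) (2017), no.~2, 47--61; arXiv:1801.00140.

\bibitem{Kr} E.~P.~Krugova, On translates of convex measures, Sb. Math. 188 (1997), 227--236.

\bibitem{Led} M.~Ledoux, Isop\'erim\'etrie et in\'egalit\'es de Sobolev logarithmiques gaussiennes, C. R. Acad. Sci. Paris 306 (1988), 79--82.

\bibitem{MR} J.~M.~Machado, J.~P.~G.~Ramos, Quantitative stability for the Brascamp--Lieb inequality and moment measures, arXiv:2511.22636.

\bibitem{McC} R.~J.~McCann, A convexity principle for interacting gases, Adv. Math. 128 (1997), 153--179.

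\bibitem{Mik} D.~Mikulincer, Stability of Talagrand's Gaussian transport-entropy inequality via the F\"ollmer process, Israel J. Math. 242 (2021), 215--241.

\bibitem{Mil} E.~Milman, On the role of convexity in isoperimetry, spectral gap and concentration, Invent. Math. 177 (2009), 1--43.

\bibitem{OV} F.~Otto, C.~Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, J. Funct. Anal. 173 (2000), 361--400.

\bibitem{Roc} R.~T.~Rockafellar, \emph{Convex analysis}, Princeton Univ. Press, 1970.

\bibitem{S} F.~Santambrogio, Dealing with moment measures via entropy and optimal transport, J. Funct. Anal. 271 (2016), 418--436.

\bibitem{WZ} X.-J.~Wang, X.~Zhu, K\"ahler--Ricci solitons on toric manifolds with positive first Chern class, Adv. Math. 188 (2004), 87--103.

\end{thebibliography}

\end{document}
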